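\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\left\{#1\right\}}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\epsilon}{\varepsilon}

\title{Short proofs of stationarity for infinite-bin models and of analyticity for Barak-Erd\H{o}s graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mallein and Ramassamy showed that every infinite-bin model with a non-degenerate move distribution has a two-sided stationary version, that its speed is the total weight of the minimal good words, and that the growth rate $C(p)$ of the longest path in a Barak-Erd\H{o}s graph is analytic on $(0,1]$. We give short, self-contained proofs of these three theorems, with no additional assumption. The first two follow from one explicit word and the ergodic theorem. The third follows from a factorization of minimal good words and a telescoping sum.
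\end{abstract}

\section{Introduction and main results}

The infinite-bin model of Foss and Konstantopoulos~\cite{FK} is a particle system in which balls are added one by one to a row of bins, according to a probability distribution $\mu$ on $\N=\{1,2,\ldots\}$. When $\mu$ is geometric, it encodes the longest paths of the random directed graphs of Barak and Erd\H{o}s~\cite{BE}. Mallein and Ramassamy~\cite{MR19} constructed a stationary version of the model without any moment assumption on $\mu$. From it they derived a formula for the speed of the model, and then an analyticity result for the graphs.

The purpose of this article is to prove their three theorems more simply. Apart from textbook facts, such as the law of large numbers and Birkhoff's ergodic theorem, the only result we quote is the existence of the limit defining $C(p)$. We state the theorem on graphs first, then the two theorems on the particle system, and we end the introduction by comparing our arguments with the earlier ones.

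\subsection{Barak-\texorpdfstring{Erd\H{o}s}{Erdos} graphs}

The graph $G_{n,p}$ has vertices $1,\ldots,n$, and the directed edges $i\to j$ with $i<j$ are present independently with probability $p$. Let $L_n(p)$ be the largest number of edges in a directed path of $G_{n,p}$. By a result of Newman~\cite{N}, $L_n(p)/n$ converges in probability to a constant, which is denoted by $C(p)$.

\begin{theorem}[\cite{MR19}]
\label{thm:analyticity}
The growth rate $C$ is analytic on $(0,1]$.
\end{theorem}

The point $0$ has to be excluded, since $C$ is not twice differentiable there~\cite{MR21}.

\subsection{The infinite-bin model}

A \emph{configuration} is a map $X:\Z\to\Z_+$ for which there is an integer $F(X)$, called the \emph{front}, such that $X(j)>0$ if and only if $j\leq F(X)$. We think of $X(j)$ as the number of balls in bin $j$, and we write $S$ for the set of configurations. Balls are always counted from the right, so the $k$th ball lies in the bin
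\[
  B(X,k)=\max\Big\{j\in\Z:\ \sum_{i\geq j}X(i)\geq k\Big\}\geq F(X)-k+1.
\]
The \emph{move} $k$ is the map $\Phi_k:S\to S$ that adds a ball to bin $B(X,k)+1$. It commutes with translations, and it advances the front if and only if the front bin holds at least $k$ balls. Given $X_0\in S$ and i.i.d.\ random variables $(\xi_n)$ with law $\mu$, the infinite-bin model with move distribution $\mu$ is the process
\[
  X_{n+1}=\Phi_{\xi_{n+1}}(X_n),\qquad n\geq0.
\]
The distribution $\mu$ is \emph{non-degenerate} if it charges at least two integers.

A \emph{word} is a finite sequence $\alpha=(\alpha_1,\ldots,\alpha_n)$ of positive integers, called its letters. We write $|\alpha|=n$ and $\Phi_\alpha=\Phi_{\alpha_n}\circ\cdots\circ\Phi_{\alpha_1}$. Concatenation is denoted by a dot and repetition by an exponent, while $\xi_m^n$ stands for the word $(\xi_m,\ldots,\xi_n)$.

A non-empty word is \emph{good} if its last move advances the front whatever configuration the word is applied to, and \emph{bad} if its last move never does so. A good (resp.\ bad) word is \emph{minimal} if none of its strict suffixes is good (resp.\ bad). Let $\mathcal{G}_m$ and $\mathcal{B}_m$ be the sets of minimal good and minimal bad words, and set $w_\mu(\alpha)=\prod_{j=1}^{|\alpha|}\mu(\alpha_j)$.

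\begin{theorem}[\cite{MR19}]
\label{thm:main}
Let $\mu$ be non-degenerate. For every $X_0\in S$, the ratio $F(X_n)/n$ converges a.s.\ and in $L^1$ to
\begin{equation}
\label{eq:speed}
  v_\mu=\sum_{\alpha\in\mathcal{G}_m}w_\mu(\alpha)=1-\sum_{\alpha\in\mathcal{B}_m}w_\mu(\alpha).
\end{equation}
\end{theorem}

The existence of the limit comes from~\cite{FK,MR21}; we will recover it along with the formula. In the next statement, $\widehat X$ denotes the translate of $X$ with front at $0$.

\begin{theorem}[\cite{MR19}]
\label{thm:twosided}
Let $(\xi_n,n\in\Z)$ be i.i.d.\ with a non-degenerate law $\mu$. Almost surely, exactly one sequence $(Y_n,n\in\Z)$ of configurations satisfies
\[
  F(Y_0)=0\qquad\text{and}\qquad Y_{n+1}=\Phi_{\xi_{n+1}}(Y_n)\quad\text{for all }n\in\Z.
\]
Moreover, each $\widehat Y_n$ is a.s.\ equal to a measurable function of $(\xi_k,k\leq n)$.
\end{theorem}

All three theorems rest on the fact that the bins near the front forget the initial configuration. There are three difficulties, which we treat as follows.

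\emph{Forgetting.} When $\mu(1)=0$, it is not obvious that any word of positive probability erases the initial condition. The proof in~\cite{MR19} imports this from Chernysh and Ramassamy~\cite{CR}, whose article is devoted to the question. Given two letters $a<b$, they go back and forth between the periodic orbits of $\Phi_a$ and $\Phi_b$, compute the induced map by means of the Euclidean division of $b$ by $a$, and iterate it. We keep from their proof the orbit of $\Phi_b$ and the idea of iterating one word, but we perturb this orbit by a single letter $a$. The computation then has two short cases (Lemma~\ref{lem:word}).

\emph{Large letters.} When $\mu$ has infinite mean, large letters keep reaching the bins that remember the initial condition. The idea of~\cite{MR19}, which we retain, is that a large letter spoils at most one bin, whereas small letters create new bins at a higher rate. It is implemented there by a backward search for patterns, a monotonicity property from~\cite{MR21} and the ladder times of a random walk. We use instead the pigeonhole principle and a single event of positive probability, which is a renovation event in the spirit of~\cite{FK,FZ}.

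\emph{Convergence for complex $p$.} As in~\cite{MR19}, we obtain analyticity by showing that the series~\eqref{eq:speed} still converges when the geometric weights are slightly increased. This is deduced in~\cite{MR19} from exponential moments of a coupling time, uniformly in $p$, a method extended to weighted graphs by Terlat~\cite{T}. The streamlined proof in the survey~\cite[Theorem~4.5]{FKMR} uses triangular words and the return time of an auxiliary Markov chain. We also use triangular words, but we estimate no random time: we cut minimal good words into blocks, whose total weight is an explicit telescoping sum. Cutting at successive failures is a familiar device in regeneration arguments, see for instance~\cite{DFK}.

\paragraph*{Outline of the paper} Section~\ref{sec:coupling} deals with the first two difficulties and proves Theorem~\ref{thm:twosided}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:speed}, and Theorem~\ref{thm:analyticity} in Section~\ref{sec:analyticity}.

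\section{Coupling words and the two-sided process}
\label{sec:coupling}

For $K\in\N$, let $\Pi_K(X)=(X(F(X)-K+1),\ldots,X(F(X)))$ record the contents of the last $K$ non-empty bins of $X$. Following~\cite{MR19}, we call a word $\alpha$ \emph{$K$-coupling} if $\Pi_K\circ\Phi_\alpha$ is constant on $S$. Adding letters at the beginning of such a word changes neither this property nor the constant. Our aim is to show that long random words are $K$-coupling.

The move $k$ adds a ball to bin $j$ exactly when
\begin{equation}
\label{eq:local}
  \sum_{i\geq j}X(i)<k\leq\sum_{i\geq j-1}X(i).
\end{equation}
In particular, the new content of bin $j$ is determined by $k$ and the old contents of the bins $i\geq j-1$. We begin with a lower bound on the progress of the front.

\begin{lemma}
\label{lem:progress}
If the letter $k$ appears $c$ times in the word $\alpha$, then
\[
  F(\Phi_\alpha(X))\geq B(X,k)+c/k\qquad\text{for all }X\in S.
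\]
\end{lemma}

\begin{proof}
Adding balls cannot decrease $B(\cdot,k)$, so the $c$ balls added by the letters $k$ all fall strictly to the right of $B(X,k)$. By~\eqref{eq:local}, each of them falls in a bin holding fewer than $k$ balls, so no bin receives more than $k$ of them.
\end{proof}

The existence of a word with the next property is due to Chernysh and Ramassamy~\cite{CR}. The word given here differs from theirs.

\begin{lemma}
\label{lem:word}
Let $1\leq a<b$, and consider the word
\[
  \gamma=b^{\,b^2}\cdot\big(a\cdot b^{\,b-2}\big)^{a-1}.
\]
For every $X\in S$, the front bin of $\Phi_\gamma(X)$ holds at least $a$ balls.
\end{lemma}

\begin{proof}
Say that a configuration has \emph{phase} $r\in\{1,\ldots,b\}$ if $r$ of its first $b$ balls lie in the front bin and the other $b-r$ lie in the preceding bin. The move $b$ turns phase $r<b$ into phase $r+1$, and phase $b$ into phase $1$. By Lemma~\ref{lem:progress}, the first $b^2$ moves of $\gamma$ bring the front to at least $B(X,b)+b>F(X)$. So one of them advances the front, and just before it the configuration has phase $b$. Hence the configuration has a phase at the end of these $b^2$ moves.

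Now apply $a\cdot b^{\,b-2}$ to a configuration of phase $r$.
\begin{itemize}
\item If $r<a$ or $r=b$, then the $a$th and $b$th balls lie in the same bin. The word therefore acts as $b-1$ moves $b$, and the phase becomes $r-1$ modulo $b$.
\item If $a\leq r<b$, then the last two non-empty bins hold $(x,r)$ balls for some $x\geq b-r$, and they evolve as
\[
  (x,r)\xrightarrow{\ a\ }(x,r,1)\xrightarrow{\ b^{\,b-1-r}\ }(x,b-1,1)\xrightarrow{\ b^{\,r-1}\ }(x,b-1,r).
\]
Indeed, the move $b$ feeds the middle bin until the last two bins together hold $b$ balls, and then it feeds the last bin. The phase is $r$ again.
\end{itemize}
Thus the phases $a,\ldots,b-1$ are fixed, while the others move along the path $a-1\to\cdots\to1\to b\to b-1$. After $a-1$ repetitions, the phase is at least $a$.
\end{proof}

Once $\gamma$ has been applied, letters $a$ build bins that do not depend on the initial configuration. To keep track of a stock of such bins, we credit $1/a$ for each letter $a$ and charge $1$ for each letter larger than $K$, that is, we set
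\[
  f_K(k)=\tfrac1a\ind{k=a}-\ind{k>K}.
\]

\begin{lemma}
\label{lem:stock}
Let $K,M\in\N$ and let $\beta$ be a word such that
\begin{equation}
\label{eq:stock}
  M+\sum_{i=1}^n f_K(\beta_i)\geq K\qquad\text{for all }0\leq n\leq|\beta|.
\end{equation}
Then $\gamma\cdot a^{aM}\cdot\beta$ is $K$-coupling.
\end{lemma}

\begin{proof}
Apply $\gamma$ to two configurations, and translate the results so that both fronts are at $0$. By Lemma~\ref{lem:word}, bin $0$ holds at least $a$ balls in both, so the word $a^{aM}$ puts exactly $a$ balls in each of the bins $1,\ldots,M$ in turn. Let $X_n$ and $X'_n$ be the two configurations after $n$ further letters $\beta_1,\ldots,\beta_n$. Suppose that $c_n$ of these letters equal $a$ and that $\ell_n$ of them exceed $K$. Since $B(X_0,a)=M$, Lemma~\ref{lem:progress} and~\eqref{eq:stock} give
\begin{equation}
\label{eq:ahead}
  F(X_n)\geq M+c_n/a\geq\ell_n+K.
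\end{equation}

We claim that $X_n$ and $X'_n$ agree on all bins $j>\ell_n$. This holds for $n=0$; assume it for some $n<|\beta|$. If $\beta_{n+1}\leq K$, then by~\eqref{eq:ahead} the selected ball lies in the common part, so the new ball goes to the same bin in both configurations. If $\beta_{n+1}>K$, then by~\eqref{eq:local} the agreement persists on the bins $j>\ell_n+1=\ell_{n+1}$. This proves the claim, which together with~\eqref{eq:ahead} yields $\Pi_K(X_n)=\Pi_K(X'_n)$.
\end{proof}

\begin{proposition}
\label{prop:coupling}
Let $(\xi_n,n\in\Z)$ be i.i.d.\ with a non-degenerate law $\mu$. Almost surely, for all $K\in\N$ and $n\in\Z$, the words $\xi_{n-j}^{n}$ and $\xi_n^{n+j}$ are $K$-coupling for all large enough $j$.
\end{proposition}

\begin{proof}
Pick $a<b$ in the support of $\mu$. A $(K+1)$-coupling word is $K$-coupling, so it suffices to treat a fixed $K$ with $\mu((K,\infty))<\mu(a)/a$. The variables $f_K(\xi_i)$ then have positive mean, and by the law of large numbers their partial sums are a.s.\ bounded below. We may thus choose $M\in\N$ such that the event
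\[
  R_t=\Big\{M+\sum_{i=1}^{s} f_K(\xi_{t+i})\geq K\text{ for all }s\geq0\Big\}
\]
has positive probability. Let $R'_t$ be the event that the sequence $(\ldots,\xi_{t-1},\xi_t)$ ends with the word $\delta=\gamma\cdot a^{aM}$. It has positive probability and is independent of $R_t$. By the ergodic theorem, the set of $t\in\Z$ for which $R_t\cap R'_t$ occurs is a.s.\ unbounded above and below. For such a $t$, Lemma~\ref{lem:stock} shows that $\xi_u^v$ is $K$-coupling whenever $u\leq t-|\delta|$ and $v\geq t$. Take $t\leq n$ for the first word of the statement, and $t\geq n+|\delta|$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
We work on the event of Proposition~\ref{prop:coupling}. For each $n\in\Z$, there is a unique configuration $Z_n$ with front at $0$ such that, for every $K$,
\begin{equation}
\label{eq:defZ}
  \Pi_K(Z_n)=\Pi_K(\Phi_{\xi_m^n}(X))\quad\text{for all $X\in S$, once $m$ is small enough.}
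\end{equation}
Fixing $X$ and letting $m\to-\infty$ exhibits $Z_n$ as a measurable function of $(\xi_k,k\leq n)$. By~\eqref{eq:local}, $\Pi_K(\Phi_k(X))$ depends only on $k$ and $\Pi_{K+1}(X)$, so~\eqref{eq:defZ} implies that $\Phi_{\xi_{n+1}}(Z_n)$ is a translate of $Z_{n+1}$. Starting from $Y_0=Z_0$ and proceeding in both directions of time, there is therefore exactly one way to choose translates $Y_n$ of the $Z_n$ such that $Y_{n+1}=\Phi_{\xi_{n+1}}(Y_n)$ for all $n$.

Conversely, any solution satisfies $Y_n=\Phi_{\xi_m^n}(Y_{m-1})$ for all $m\leq n$. Hence $\widehat Y_n=Z_n$ by~\eqref{eq:defZ}, which proves uniqueness.
\end{proof}

The construction of $(Z_n)$ commutes with time shifts, so $(\widehat Y_n)$ is stationary. Applying Proposition~\ref{prop:coupling} to the words $\xi_1^n$ also gives the coupling-convergence of~\cite{MR19}: almost surely, for every $K$ and $X_0$, the infinite-bin model started from $X_0$ satisfies $\Pi_K(X_n)=\Pi_K(Y_n)$ for all large $n$.

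\section{Speed of the front}
\label{sec:speed}

We use two immediate consequences of the definitions. First, a word with a good (resp.\ bad) suffix is itself good (resp.\ bad). Second, a $1$-coupling word followed by one more letter is either good or bad, because the content of the front bin decides whether that letter advances the front.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $(\xi_n)$ to an i.i.d.\ sequence indexed by $\Z$. Let $A_n$ (resp.\ $A'_n$) be the event that $\xi_m^n$ is good (resp.\ bad) for some $m\leq n$. On $A_n$, exactly one of the words $\xi_m^n$ belongs to $\mathcal{G}_m$, namely the shortest good one, and likewise for $A'_n$. Therefore
\[
  \P(A_n)=\sum_{\alpha\in\mathcal{G}_m}w_\mu(\alpha)\qquad\text{and}\qquad\P(A'_n)=\sum_{\alpha\in\mathcal{B}_m}w_\mu(\alpha).
\]
The events $A_n$ and $A'_n$ are disjoint by the first observation above. One of them occurs a.s., by the second observation and Proposition~\ref{prop:coupling}. So the two series add up to $1$.

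For the same reason, $\xi_1^n$ is a.s.\ good or bad for all large $n$, and for these $n$ we have $F(X_n)-F(X_{n-1})=\mathbf{1}_{A_n}$. The ergodic theorem gives $F(X_n)/n\to\P(A_0)$ a.s., and bounded convergence gives the limit in $L^1$.
\end{proof}

\section{Analyticity of the growth rate}
\label{sec:analyticity}

Fix $p\in(0,1]$ and let $\mu_p(k)=p(1-p)^{k-1}$, with the convention $0^0=1$. The link between graphs and bins is the following result of Foss and Konstantopoulos~\cite{FK}, whose proof we include for completeness.

\begin{lemma}
\label{lem:FK}
We have $C(p)=v_{\mu_p}$.
\end{lemma}

\begin{proof}
View each $G_{n,p}$ as an induced subgraph of the graph on $\Z$ whose edges $i\to j$, $i<j$, are present independently with probability $p$. Put vertex $j$ in bin $h(j)$, where $h(j)=j-1$ for $j\leq1$ and $h(j)=1+\max\{h(i):i\to j\}$ for $j\geq2$. For $j\geq 2$, list the vertices $i<j$ by decreasing value of $h$, breaking ties by index. The rank of the first one joined to $j$ has law $\mu_p$ and is independent of the edges ending before $j$. So the configurations $X_n$ formed by the vertices $j\leq n+1$ make up an infinite-bin model with move distribution $\mu_p$.

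With probability $\prod_{i\geq1}(1-(1-p)^i)>0$, every $j\geq2$ receives an edge from $\{1,\ldots,j-1\}$. On this event, by induction on $j\geq1$, $h(j)$ is the length of the longest path of $G_{j,p}$ ending at $j$, so that $L_n(p)=F(X_{n-1})$ for all $n$. The two deterministic limits $C(p)$ and $v_{\mu_p}$ are therefore equal.
\end{proof}

As in~\cite{FKMR,T}, a word $\alpha$ is called \emph{triangular} if $\alpha_i\leq i$ for all $i$; this condition goes back to~\cite{FK}. We call $(\beta_1,\ldots,\beta_n)$ a \emph{block} if $\beta_i\leq i$ for all $i<n$ and $\beta_n>n$. Every word that is not triangular begins with a block.

\begin{lemma}
\label{lem:blocks}
Every minimal good word consists of one letter followed by a finite, possibly empty, sequence of blocks.
\end{lemma}

\begin{proof}
Apply a triangular word to a configuration $X$ with front at $0$. By induction, each new ball lands in a positive bin that does not depend on $X$. Indeed, before the $i$th move the positive bins hold exactly the $i-1$ balls added so far, the $i$th ball lies in bin $0$, and the move selects one of these $i$ balls. It follows that a non-empty triangular word is good or bad.

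Now let $\alpha\in\mathcal{G}_m$. A non-empty strict suffix of $\alpha$ is not good, by minimality, and it is not bad, since $\alpha$ would then be bad. So it is not triangular, and it begins with a block. After deleting the first letter of $\alpha$, we can thus delete blocks from the left until nothing remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analyticity}]
By Lemma~\ref{lem:FK} and Theorem~\ref{thm:main}, for $z\in(0,1]$ we have
\begin{equation}
\label{eq:series}
  C(z)=\sum_{\alpha\in\mathcal{G}_m}\ \prod_{j=1}^{|\alpha|}z(1-z)^{\alpha_j-1}.
\end{equation}
For $0\leq\epsilon<p$, set $q=1-p+\epsilon$ and $\rho=(p+\epsilon)/(p-\epsilon)$. Give the letter $k$ the weight $(p+\epsilon)q^{k-1}$, and give a word the product of the weights of its letters. On the complex disc $|z-p|\leq\epsilon$, each term of~\eqref{eq:series} is a polynomial whose modulus is at most the weight of $\alpha$. It is thus enough to find $\epsilon>0$ for which $\mathcal{G}_m$ has finite total weight: the series then converges uniformly on the disc, and its sum is holomorphic in the interior.

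The letters have total weight $\rho$, and those larger than $i$ have total weight $\rho q^i$. Hence the total weight of all blocks is
\[
  Q(\epsilon)=\sum_{n\geq1}(\rho q)^n\prod_{i=1}^{n-1}(1-q^i).
\]
For $\epsilon=0$ we have $\rho=1$, and the sum telescopes:
\[
  Q(0)=\sum_{n\geq1}\Big(\prod_{i=1}^{n-1}(1-q^i)-\prod_{i=1}^{n}(1-q^i)\Big)=1-\prod_{i\geq1}\big(1-(1-p)^i\big)<1.
\]
As $\epsilon\to0$ we have $\rho q\to1-p<1$, so $Q(\epsilon)\to Q(0)$ by dominated convergence. Choose $\epsilon>0$ with $Q(\epsilon)<1$. By Lemma~\ref{lem:blocks}, the total weight of $\mathcal{G}_m$ is at most $\rho\sum_{j\geq0}Q(\epsilon)^j<\infty$.
\end{proof}

\end{document}
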